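\documentclass[onecolumn,amsmath,amssymb,prd]{revtex4}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tri}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\xb}{\bar{x}}
\begin{document}
\title{Inclusive Hadron Production at the LHC:\\ N$^3$LL Resummation and the Threshold Logarithms at N$^3$LO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the perturbative description of single-inclusive hadron production in proton-proton collisions beyond its present accuracy, which is NNLO at fixed order and NNLL in threshold resummation. For all partonic subprocesses, at fixed rapidity and with full color dependence, the threshold logarithms are resummed to N$^3$LL accuracy, and all six plus distributions of the N$^3$LO cross section are determined. The missing ingredient, the three-parton color correlation in the two-loop soft matrix, is computed in closed form. It drops out of the NNLO cross section but contributes at N$^3$LO, and we give this contribution explicitly for each subprocess. The results are analytical and hold at leading power near partonic threshold. No hadronic cross sections are evaluated numerically.
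\end{abstract}
\maketitle

\section{Introduction and Motivation}

Spectra of hadrons with large transverse momentum $p_T$ test collinear factorization in Quantum Chromodynamics (QCD) over a wide range of scales. They are also the most direct source of information on the gluon fragmentation function (FF). Both uses depend on how well the partonic cross sections are known.

Sassot, Stratmann, and Zurita \cite{ssz} gave predictions for the CERN Large Hadron Collider (LHC) based on the next-to-leading order (NLO) cross sections \cite{nlo}. They identified the truncation of the perturbative series as the largest uncertainty. The next-to-next-to-leading order (NNLO) corrections have since been computed numerically \cite{nnlo}. They reduce the scale dependence by a factor of about three, so that FFs now dominate the error, and they allow LHC data to enter NNLO fits of FFs.

Beyond NNLO, the available information comes from the logarithms that are enhanced at partonic threshold. These were resummed at next-to-leading logarithmic (NLL) accuracy in Refs.~\cite{dfv,cgt} and at NNLL accuracy by Hinderer, Ringer, Sterman, and Vogelsang \cite{hrsv}. To our knowledge, Refs.~\cite{nnlo,hrsv} define the present state of the art.

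In the following, we take the resummation to N$^3$LL accuracy. This requires the complete two-loop soft function, which for four colored partons is a matrix in color space. Its two-parton (``dipole'') terms are known \cite{bbm,fmpy}. They suffice for NNLO cross sections, and for N$^3$LL resummation when only three partons carry color. Three-parton (``tripole'') terms have been obtained for other measurements: $N$-jettiness \cite{bdmr}, the transverse energy-energy correlator, for which N$^3$LL accuracy has been reached \cite{teec}, and very recently the fully differential and transverse-momentum-dependent dijet soft functions \cite{flss}. Hadron production needs a measurement along one of the lightlike Wilson lines, which is not among these cases.

Our main results are the tripole term in Eqs.~(\ref{eq:S2}) and (\ref{eq:tau}), the resummed cross section in Eq.~(\ref{eq:main}), and the N$^3$LO terms in Eqs.~(\ref{eq:n3lo})--(\ref{eq:phase}). We first set up the framework and list the published results on which we rely.

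\subsection{Framework for hadron production near threshold}

For a hadron $H$ with pseudorapidity $\eta$ we write \cite{hrsv}
\begin{equation}
p_T^3\frac{d^2\sigma^H}{dp_Td\eta}=\sum_{a,b,c}\int dx_a\,dx_b\,dz\,z^2
f_a(x_a,\mu_f)f_b(x_b,\mu_f)D_c^H(z,\mu_{f'})\,\omega_{ab\to c}(\hat\eta,\lambda).
\label{eq:xsec}
\end{equation}
Here $f_{a,b}$ are parton densities (PDFs), $\hat\eta$ is the rapidity in the partonic center-of-mass system, and $\lambda=(p_a+p_b-p_c)^2/\hat s$ vanishes at threshold. The N$^n$LO correction contains the distributions $[\ln^k\lambda/\lambda]_+$ with $k\le 2n-1$. In the moments $\tilde\omega(N)=\int_0^1d\lambda\,(1-\lambda)^{N-1}\omega$ they become powers of $\ell=\ln\bar N$, where $\bar N=Ne^{\gamma_E}$.

We label the incoming partons by 1 and 2, the fragmenting parton by 3, and the recoiling parton by 4. We define $Q^2=\hat s$, $a_s=\alpha_s/4\pi$, and
\begin{equation}
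x=-\hat t/\hat s,\qquad \xb=1-x=-\hat u/\hat s,\qquad \rho=\ln(x/\xb)=-2\hat\eta .
\end{equation}
With all scales equal to $\mu$, and up to terms suppressed by $1/N$, the moments factorize as
\begin{equation}
\tilde\omega=\omega_0\;\tilde\jmath(L_J,\mu)\;\mathrm{Tr}\left[\mathbf{H}(\mu)\,\mathbf{S}(\mu)\right],
\qquad L_J=\ln\frac{Q^2}{\bar N\mu^2}.
\label{eq:fact}
\end{equation}
This is the standard threshold factorization \cite{los,cgt,hrsv}, written in the scheme of Refs.~\cite{bs,bbm}. We take it as given.

The factor $\omega_0$ is the Born term, and $\tilde\jmath$ is the inclusive jet function of parton 4. The hard matrix $\mathbf H=\sum_na_s^n\mathbf H_n$ is the helicity sum of $|M\rangle\langle M|$ for the $\overline{\rm MS}$-subtracted $2\to2$ amplitude, normalized to $\mathrm{Tr}\,\mathbf H_0=1$. The soft matrix is
\begin{equation}
\mathbf S=\sum_X\langle0|\mathbf O^\dagger|X\rangle\langle X|\mathbf O|0\rangle\,e^{-\nu\cdot k_X},
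\qquad \nu^\mu=2Np_4^\mu/\hat s,
\label{eq:Sdef}
\end{equation}
where $\mathbf O$ is the product of four lightlike Wilson lines along the $p_i$.

The color charges $\bT_i$ obey $\sum_i\bT_i=0$ and $\bT_i^2=C_i$. We abbreviate $\bt_{ij}=\bT_i\cdot\bT_j$, $\tri_{ijk}=f^{abc}\bT_i^a\bT_j^b\bT_k^c$, and $\tri=\tri_{123}$. Color conservation and the commutation relations give
\begin{equation}
-\bt_{12}-\bt_{13}-\bt_{23}=\tfrac12(C_1+C_2+C_3-C_4)\equiv C_s,\qquad
\sum_{k\ne i,j}\tri_{kij}=0,\qquad
[\bt_{12},\bt_{13}]=[\bt_{23},\bt_{12}]=i\tri .
\label{eq:color}
\end{equation}

\subsection{Perturbative input}

The matrices $\mathbf H_1$ and $\mathbf H_2$ are known for all subprocesses \cite{hard}. The amplitude obeys $d|M\rangle/d\ln\mu=\mathbf\Gamma|M\rangle$, and through three loops \cite{dipole,quad}
\begin{equation}
\mathbf\Gamma=\gamma_c\sum_{i<j}\bt_{ij}\ln\frac{\mu^2}{-s_{ij}-i0}+\sum_i\gamma^i+a_s^3\mathbf\Delta .
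\end{equation}
Here $s_{12}=s_{34}=\hat s$, $s_{13}=s_{24}=\hat t$, and $s_{14}=s_{23}=\hat u$. The cusp anomalous dimension is $\gamma_c=4a_s+\gamma_1a_s^2+\gamma_2a_s^3+\ldots$, and
\begin{equation}
\mathbf\Delta=f^{abe}f^{cde}\Big[128\big(\bT_1^a\bT_2^c\bT_3^b\bT_4^dD_1(x)-\bT_4^a\bT_1^b\bT_2^c\bT_3^dD_2(x)\big)
-16(\zeta_5+2\zeta_2\zeta_3)\sum_i\sum_{\substack{j<k\\ j,k\ne i}}\{\bT_i^a,\bT_i^d\}\bT_j^b\bT_k^c\Big].
\end{equation}
The polylogarithmic functions $D_{1,2}$ are listed in the second paper of Ref.~\cite{quad}. At four loops we need only $\partial\mathbf\Gamma/\partial\ln\mu=-\sum_iA_i$ \cite{bn4}. The $A_i$ equal $C_i\gamma_c$ through three loops and are known to four loops \cite{cusp}.

The PDFs and the FF are probed at the moments $N_i=\nu\cdot p_i$, that is, $N_1=\xb N$, $N_2=xN$, and $N_3=N$. At large $N$ they evolve with the same kernels \cite{timelike}. These kernels and the evolution of the jet function are
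\begin{equation}
\frac{d\ln\tilde f_i}{d\ln\mu}=-2A_i\ln\bar N_i+2P_i^\delta,\qquad
\frac{d\ln\tilde\jmath}{d\ln\mu}=-2A_4L_J-2\gamma^J .
\label{eq:coll}
\end{equation}
We write $\ln\tilde\jmath(0,\mu)=j_1a_s+j_2a_s^2+\ldots$, with $j_{1,2}$ from Ref.~\cite{jet}. The functions $\gamma^i$, $P_i^\delta$, and $\gamma^J$ are known to three loops and satisfy \cite{bs}
\begin{equation}
\sum_{i\le4}\gamma^i+\sum_{i\le3}P_i^\delta-\gamma^J=C_s\gamma^s,\qquad \gamma^s=\gamma_1^sa_s^2+\gamma_2^sa_s^3+\ldots,
\label{eq:gs}
\end{equation}
with a process-independent $\gamma^s$. Our convention for the coupling is $da_s/d\ln\mu=-2\beta_0a_s^2-2\beta_1a_s^3-\ldots$.

Finally, we use the soft function for the three Wilson lines 1, 2, and 4, computed by Becher, Bell, and Marti \cite{bbm}. Its logarithm is $-\bt_{12}[a_s\phi_1(L_{12})+a_s^2\phi_2(L_{12})]$, with $L_{12}$ defined in Eq.~(\ref{eq:Lij}) below and
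\begin{align}
\phi_1(L)&=2L^2+\pi^2,\qquad
\phi_2(L)=-\tfrac23\beta_0L^3+\tfrac12\gamma_1L^2+(\gamma_1^s-\pi^2\beta_0)L+c_s,\label{eq:phi}\\
c_s&=C_A\Big(\frac{2428}{81}+\frac{335\pi^2}{54}-\frac{22\zeta_3}{9}-\frac{14\pi^4}{15}\Big)
+T_Fn_f\Big(-\frac{656}{81}-\frac{50\pi^2}{27}+\frac{8\zeta_3}{9}\Big).\nonumber
\end{align}

Section~II completes the two-loop soft matrix. Section~III contains the resummed cross section, its N$^3$LO expansion, and the results for the individual subprocesses. Scale dependence, matching, and proton-lead collisions are addressed in Sec.~IV, and we conclude in Sec.~V.

\section{The soft matrix at two loops}

\subsection{Kinematics and dipole terms}

We work in $d=4-2\ep$ dimensions and use light-cone coordinates with $q^+=\nu\cdot q$. Each lightlike direction other than $p_4$ then corresponds to a point $y=q_\perp/q^+$ in $2-2\ep$ dimensions, a parametrization familiar from Ref.~\cite{hatta}. For $i,j\le3$,
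\begin{equation}
r_{ij}\equiv(y_i-y_j)^2=\frac{2p_i\cdot p_j}{N_iN_j},\qquad
r_{12}=\frac{Q^2}{N^2x\xb},\qquad r_{13}=x^2r_{12},\qquad r_{23}=\xb^2r_{12}.
\end{equation}
The three points therefore lie on a line. In units of $\sqrt{r_{12}}$ we may take $y_1=0$, $y_2=1$, and $y_3=x$. We define
\begin{equation}
L_{ij}=\ln\frac{r_{ij}e^{-2\gamma_E}}{\mu^2}=L+\kappa_{ij},\qquad L=\ln\frac{Q^2}{\bar N^2\mu^2},\qquad
\kappa_{12}=-\ln(x\xb),\qquad \kappa_{13}=-\kappa_{23}=\rho .
\label{eq:Lij}
\end{equation}

For a soft gluon at the point $y$, let $d_i=(y-y_i)^2$. The eikonal factors are
\begin{equation}
E_{ij}\equiv\frac{p_i\cdot p_j}{p_i\cdot q\;p_j\cdot q}=\frac{2e_{ij}}{(q^+)^2},\qquad
e_{ij}=\frac{r_{ij}}{d_id_j},\qquad e_{i4}=\frac1{d_i}.
\end{equation}
The $q^+$ integral factorizes. With $\int_y=\int d^{2-2\ep}y/\pi^{1-\ep}$, the bare coupling $g_0$, and any function $F$,
\begin{equation}
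g_0^2\int\frac{d^dq\,\delta_+(q^2)}{(2\pi)^{d-1}}\,e^{-q^+}\frac{2F(y)}{(q^+)^{2+2n\ep}}
=2a_s(\mu^2e^{\gamma_E})^\ep\,\Gamma\big(-2(n+1)\ep\big)\int_yF(y)
\label{eq:ps}
\end{equation}
up to coupling renormalization. We also need the standard integral, with $h=1-\ep$,
\begin{equation}
\int_y\frac1{d_i^\alpha d_j^\beta}=r_{ij}^{h-\alpha-\beta}\,
\frac{\Gamma(h-\alpha)\Gamma(h-\beta)\Gamma(\alpha+\beta-h)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(2h-\alpha-\beta)}.
\label{eq:bubble}
\end{equation}
Purely virtual terms are scaleless, and so are dipoles that involve parton 4. Integrating $-\sum_{i\ne j}\bt_{ij}E_{ij}$ gives the bare one-loop coefficient
\begin{equation}
\mathbf s_1=-\sum_{i<j\le3}\bt_{ij}\,\frac4{\ep^2}\,e^{-\ep L_{ij}}\Big[1+\tfrac32\zeta_2\ep^2+\mathcal O(\ep^3)\Big].
\label{eq:s1}
\end{equation}
Its finite part reproduces $\phi_1$.

At two loops, the squared current for two real soft partons consists of dipoles and of the symmetrized product of two single emissions \cite{cg2}. The weight in Eq.~(\ref{eq:Sdef}) factorizes, so the product integrates to $\mathbf s_1^2/2$.

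The real-virtual term follows from the current $J_a=\sum_k\bT_k^a\,p_k/(p_k\cdot q)+J_a^{(1)}$, where \cite{cg1}
\begin{equation}
J_a^{(1)}=-a_s\frac{c_\ep}{\ep^2}\,if^{abc}\sum_{i\ne j}\bT_i^b\bT_j^c
\Big(\frac{p_i}{p_i\cdot q}-\frac{p_j}{p_j\cdot q}\Big)
\Big[\tfrac12\mu^2e^{\gamma_E}e^{-i\pi\sigma_{ij}}E_{ij}\Big]^\ep,\qquad
c_\ep=\frac{\Gamma^3(1-\ep)\Gamma^2(1+\ep)}{\Gamma(1-2\ep)} .
\label{eq:current}
\end{equation}
The sign is $\sigma_{12}=+1$, and $\sigma_{ij}=-1$ for all other pairs.

In the interference with the tree-level current, terms with $k=i$ or $k=j$ are dipoles proportional to $\cos\pi\ep$. No dipole term therefore depends on whether its partons are incoming or outgoing. By Lorentz and rescaling invariance, each is the same function of its own $r_{ij}$. This function is $\phi_2$ after renormalization.

\subsection{Three-parton correlations}

The terms of $-J^\dagger\cdot J$ with $k\neq i,j$ are
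\begin{equation}
a_s\frac{2c_\ep}{\ep^2}\sin(\pi\ep)\sum_{i,j,k\ \rm distinct}\sigma_{ij}\tri_{kij}\,(E_{ki}-E_{kj})\Big[\tfrac12\mu^2e^{\gamma_E}E_{ij}\Big]^\ep .
\end{equation}
The summand is symmetric in $i$ and $j$. By Eq.~(\ref{eq:color}), every $\tri_{kij}$ equals $\pm\tri$. Equation~(\ref{eq:ps}) then gives the bare tripole coefficient
\begin{equation}
\mathbf s_{\rm tri}=8\sin(\pi\ep)\frac{c_\ep}{\ep^2}\,\Gamma(-4\ep)\,(\mu^2e^{\gamma_E})^{2\ep}\,\tri
\sum_{\rm cyclic}\big(\sigma_{ij}V_k-V_i'\big).
\label{eq:stri}
\end{equation}
The sum runs over the cyclic permutations $(i,j,k)$ of $(1,2,3)$. The loops spanned by the pairs $(i,j)$ and $(i,4)$ contribute, respectively,
\begin{equation}
V_k=\int_y\big[e_{ki}-e_{kj}-e_{4i}+e_{4j}\big]e_{ij}^\ep,\qquad
V_i'=\int_y\big[(e_{ij}-e_{j4})-(e_{ik}-e_{k4})\big]e_{i4}^\ep .
\end{equation}

By dimensional analysis, $V_i'$ is a constant times $r_{ij}^{-2\ep}-r_{ik}^{-2\ep}$, so its cyclic sum vanishes. The last two terms of $V_k$ cancel under the reflection that exchanges $y_i$ and $y_j$. A single integral remains:
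\begin{equation}
V_k=I_{kij}-I_{kji},\qquad I_{kij}=\int_ye_{ki}\,e_{ij}^\ep .
\end{equation}

To evaluate it, we place $y_i$ at the origin and invert, $y\to y/y^2$. We then move the origin to the image of $y_k$ and denote the squared distance from it by $R$. This gives
\begin{equation}
I_{kij}=\frac1{\Gamma(1-\ep)}\int_0^\infty dR\,R^{-1-\ep}\,\big\langle(y-u_0)^{8\ep}\,(y-u_1)^{-2\ep}\big\rangle,
\label{eq:radial}
\end{equation}
where $(y-u)^{2\alpha}$ means $[(y-u)^2]^\alpha$ and the brackets denote the angular average. The two fixed points satisfy
\begin{equation}
u_0^2=\frac1{r_{ik}},\qquad u_1=w\,u_0,\qquad w=\frac{y_j-y_k}{y_j-y_i},\qquad w^2=\frac{r_{jk}}{r_{ij}}.
\end{equation}
The integral converges for small $\ep<0$.

As in the Gegenbauer technique \cite{gegen}, we write the two factors as
\[
\max(R,u_0^2)^{4\ep}(1+\delta_0)\qquad\text{and}\qquad\max(R,u_1^2)^{-\ep}(1+\delta_1).
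\]
The $\delta_n$ vanish like powers at both ends of the radial integral. Their expansions in $\ep$ have only logarithmic singularities. Terms that contain them can therefore be expanded under the integral sign. Let $v_n^2=\min(R,u_n^2)/\max(R,u_n^2)$, and take $|w|\le1$ first. There are three contributions to the radial integral.

(a) The term without any $\delta_n$ is elementary and equals $-r_{ik}^{-2\ep}\big(1+\tfrac12|w|^{-4\ep}\big)/\ep$.

(b) For an exponent $\alpha=\mathcal O(\ep)$, the average of a single $\delta_n$ is
\[
{}_2F_1(-\alpha,\ep-\alpha;1-\ep;v_n^2)-1=\alpha(\alpha-\ep)\,\mathrm{Li}_2(v_n^2)+\mathcal O(\ep^3).
\]
Since $\int dR\,\mathrm{Li}_2(v_n^2)/R=2\zeta_3$, the exponents $4\ep$ and $-\ep$ together give $2(12+2)\zeta_3\ep^2=28\zeta_3\ep^2$.

(c) The product $\delta_0\delta_1$ starts at order $\ep^2$ and can be averaged in two dimensions. The series $\ln|1-ve^{i\varphi}|^2=-2\sum_mv^m\cos(m\varphi)/m$ gives
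\[
\langle\delta_0\delta_1\rangle=-8\ep^2\,\mathrm{Li}_2(v_0v_1\,\mathrm{sgn}\,w).
\]
The regions $R<u_1^2$ and $R>u_0^2$ each integrate the dilogarithm to $\mathrm{Li}_3(w)$. In between, $v_0v_1=|w|$ is constant. The result is $-8\ep^2G(w)$, with
\begin{equation}
G(w)=2\,\mathrm{Li}_3(w)-2\ln|w|\,\mathrm{Li}_2(w)=2\int_0^w\frac{dv}v\ln|v|\ln|1-v| .
\label{eq:G}
\end{equation}

The integral in Eq.~(\ref{eq:G}) defines $G$ for all real $w$. It obeys
\begin{equation}
G(1/w)=G(w)-\tfrac23\ln^3|w|,
\label{eq:inv}
\end{equation}
because both sides have the same derivative and agree at $w=\pm1$.

For $|w|>1$, the bracket in (a) is replaced by $\tfrac43|w|^{-2\ep}+\tfrac16|w|^{4\ep}$. This changes (a) by $-\tfrac{16}3\ep^2\ln^3|w|$ at the order needed. In (c), $G(w)$ is replaced by $G(1/w)$, which by Eq.~(\ref{eq:inv}) produces the opposite change. For all real $w$ we thus have
\begin{equation}
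I_{kij}=-\frac{r_{ik}^{-2\ep}}{\ep\,\Gamma(1-\ep)}\Big[1+\frac12\Big(\frac{r_{ij}}{r_{jk}}\Big)^{2\ep}+\ep^3\big(8G(w)-28\zeta_3\big)+\mathcal O(\ep^4)\Big].
\label{eq:I}
\end{equation}
As a check, let $y_j\to\infty$, so that $w\to1$ and $G\to2\zeta_3$. The bracket becomes $\tfrac32-12\zeta_3\ep^3$. Equation~(\ref{eq:bubble}) with $\alpha=1+\ep$ and $\beta=1$ gives the same value.

Exchanging $i$ and $j$ sends $w\to1-w$. The terms with the factor $1/2$ cancel in $V_k$, and
\begin{equation}
V_k=-\frac{r_{ik}^{-2\ep}-r_{jk}^{-2\ep}+8\ep^3g_k+\mathcal O(\ep^4)}{\ep\,\Gamma(1-\ep)},\qquad g_k=G(w_k)-G(1-w_k),
\end{equation}
with $w_1=-x/\xb$, $w_2=1/x$, and $w_3=\xb$. In $V_1+V_2+V_3$ the powers of $r_{ij}$ cancel, while Eq.~(\ref{eq:inv}) gives
\begin{equation}
g_1+g_2+g_3=\tfrac23\big(\rho^3-\ln^3x+\ln^3\xb\big)=-2\rho\ln x\ln\xb .
\label{eq:gsum}
\end{equation}

Equation~(\ref{eq:stri}) contains the combination $2V_3-(V_1+V_2+V_3)$. Its Gamma functions combine to
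\[
\frac{\Gamma(1-4\ep)\Gamma(1-\ep)\Gamma(1+\ep)}{\Gamma(1-2\ep)}=e^{2\gamma_E\ep}\big(1+7\zeta_2\ep^2+\ldots\big).
\]
With $\Lambda_n=L_{13}^n-L_{23}^n$ we find
\begin{equation}
\mathbf s_{\rm tri}=4\pi\tri\Big[-\frac{2\Lambda_1}{\ep^2}+\frac{2\Lambda_2}\ep-\frac43\Lambda_3-14\zeta_2\Lambda_1+8\Phi+\mathcal O(\ep)\Big],
\qquad \Phi=G(\xb)-G(x)+\rho\ln x\ln\xb .
\label{eq:bare}
\end{equation}

\subsection{Renormalization}

The hadronic cross section does not depend on $\mu$. Hence $d\mathbf S/d\ln\mu=-\mathbf\Gamma_S^\dagger\mathbf S-\mathbf S\mathbf\Gamma_S$, with
\[
\mathbf\Gamma_S=\mathbf\Gamma+\sum_{i\le3}(P_i^\delta-A_i\ln\bar N_i)-A_4L_J-\gamma^J .
\]
We insert
\[
\ln(|s_{ij}|/\mu^2)=L_{ij}+\ln\bar N_i+\ln\bar N_j,\qquad \ln(|s_{i4}|/\mu^2)=L_J+\ln\bar N_i .
\]
The explicit $\ln\bar N_i$ and $L_J$ then cancel by color conservation. We use Eq.~(\ref{eq:gs}) and drop an imaginary multiple of the identity, which leaves
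\begin{equation}
\mathbf\Gamma_S=A_sL+C_s\gamma^s+\gamma_c\mathbf G+a_s^3\mathbf\Delta,\qquad
\mathbf G=\mathbf K_1+2\pi i\,\bt_{12},\qquad
\mathbf K_n=-\sum_{i<j\le3}\bt_{ij}\kappa_{ij}^n .
\label{eq:GS}
\end{equation}
The coefficient $A_s=(A_1+A_2+A_3-A_4)/2$ of $L$ is valid at four loops as well.

The renormalized matrix is $\mathbf S=\mathbf Z^\dagger\mathbf S_{\rm bare}\mathbf Z$. Here $\ln\mathbf Z=a_s(\mathbf h+i\mathbf p)+\mathcal O(a_s^2)$, with
\begin{equation}
\mathbf h=\sum_{i<j\le3}\bt_{ij}\Big(\frac2{\ep^2}-\frac{2L_{ij}}\ep\Big),\qquad \mathbf p=\frac{4\pi}\ep\,\bt_{12}.
\end{equation}
The two-loop term of $\ln\mathbf Z$ contains only dipoles. The Baker-Campbell-Hausdorff formula adds one further term to $\ln\mathbf S$ at order $a_s^2$. By Eqs.~(\ref{eq:color}) and (\ref{eq:s1}), it is
\begin{equation}
i[\mathbf s_1+\mathbf h,\mathbf p]=4\pi\tri\Big[\frac{2\Lambda_1}{\ep^2}-\frac{2\Lambda_2}\ep+\frac23\Lambda_3+6\zeta_2\Lambda_1+\mathcal O(\ep)\Big].
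\end{equation}
The same mechanism operates for $N$-jettiness \cite{bdmr}.

Both poles of Eq.~(\ref{eq:bare}) cancel. This tests the sign and normalization of the calculation, since $\mathbf Z$ was obtained without using Eq.~(\ref{eq:current}). Inserting $\Lambda_1=2\rho$ and $\Lambda_3=6\rho L^2+2\rho^3$, we obtain the complete two-loop soft matrix:
\begin{align}
\ln\mathbf S&=-\sum_{i<j\le3}\bt_{ij}\big[a_s\phi_1(L_{ij})+a_s^2\phi_2(L_{ij})\big]+16\pi a_s^2\big[\tau(x)-\rho L^2\big]\tri+\mathcal O(a_s^3),\label{eq:S2}\\
\tau(x)&=2\big[G(\xb)-G(x)\big]+\rho\Big(2\ln x\ln\xb-\frac{\rho^2}3-4\zeta_2\Big).\label{eq:tau}
\end{align}
The function $\tau$ cannot be inferred from evolution equations. It is odd under $x\leftrightarrow\xb$, as required by the exchange of partons 1 and 2.

The finite part admits a further test. If all Wilson lines were outgoing, only $V_1+V_2+V_3$ would appear. By Eq.~(\ref{eq:gsum}), the tripole would then be finite and proportional to $\rho\ln|x|\ln|\xb|$. It would vanish for $x\to0$, $1$, and $\infty$, where two of the points $y_i$ merge. This is what final-state collinear factorization demands.

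\section{Single-inclusive hadron production in $pp$ collisions beyond NNLO}

\subsection{Resummation at N$^3$LL accuracy}

We set $\mu=Q$ in Eq.~(\ref{eq:fact}). From now on $a_s=a_s(Q)$, and $a(\ell)=a_s(Qe^{-\ell})$. The soft matrix is free of large logarithms at $\mu=Qe^{-\ell}$, and the jet function at $\mu=Qe^{-\ell/2}$.

The color-diagonal part of both evolution equations is solved by the function
\begin{equation}
\mathcal E[A,B,c_1,c_2](\ell)=c_1a(\ell)+c_2a(\ell)^2+\int_0^\ell d\ell'\,\big[4(\ell-\ell')A(a(\ell'))-2B(a(\ell'))\big].
\label{eq:E}
\end{equation}
After this part is removed, Eq.~(\ref{eq:S2}) at $L=0$ leaves the boundary condition $\mathbf R=1+a(\ell)\mathbf R_1+a(\ell)^2\mathbf R_2$, with
\begin{equation}
\mathbf R_1=2\mathbf K_2,\qquad
\mathbf R_2=2\mathbf K_2^2-\tfrac23\beta_0\mathbf K_3+\tfrac12\gamma_1\mathbf K_2+(\gamma_1^s-\pi^2\beta_0)\mathbf K_1+16\pi\tau\,\tri .
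\end{equation}

This matrix evolves to $\mathbf U^\dagger\mathbf R\mathbf U$, where $d\mathbf U/d\ell=-(\gamma_c\mathbf G+a^3\mathbf\Delta)\mathbf U$ and $\mathbf U(0)=1$. To first order in $\mathbf\Delta$,
\begin{equation}
\mathbf U=e^{-\xi(\ell)\mathbf G}\Big[1-\int_0^\ell d\ell'\,a(\ell')^3\,e^{\xi(\ell')\mathbf G}\mathbf\Delta\,e^{-\xi(\ell')\mathbf G}\Big],\qquad
\xi(\ell)=\int_0^\ell d\ell'\,\gamma_c(a(\ell')).
\end{equation}
The resummed cross section for any subprocess is therefore
\begin{equation}
\boxed{\;\tilde\omega^{\rm N^3LL}=\omega_0\,e^{E}\;\mathrm{Tr}\Big[\big(\mathbf H_0+a_s\mathbf H_1+a_s^2\mathbf H_2\big)\,\mathbf U^\dagger\mathbf R\,\mathbf U\Big]\;}
\label{eq:main}
\end{equation}
with the exponent
\begin{equation}
E=\mathcal E[A_s,C_s\gamma^s,C_s\pi^2,C_sc_s](\ell)+\mathcal E[A_4,\gamma^J,j_1,j_2](\ell/2).
\end{equation}
The $A_i$ and the running coupling are taken at four loops, and all other anomalous dimensions at three loops.

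The accuracy follows by counting $a_s\ell$ as order one. The leading omitted terms are three-loop constants, of order $a_s^3$, four-loop single logarithms, of order $a_s^4\ell$, and five-loop cusp and running-coupling terms, of orders $a_s^5\ell^2$ and $a_s^6\ell^3$. Terms quadratic in $\mathbf\Delta$ are of order $a_s^6\ell^2$. The relative error of Eq.~(\ref{eq:main}) is thus $\mathcal O(a_s^3)$.

Equivalently, all terms $a_s^n\ell^k$ with $k\ge n-2$ in $\ln(\tilde\omega/\omega_0)$ are exact, compared with $k\ge n-1$ at NNLL accuracy. In $\tilde\omega$ itself, the six towers with $k\ge2n-5$ are fixed to all orders.

\subsection{Threshold logarithms at N$^3$LO}

We write $A=\sum_nA^{(n)}a^n$, and likewise for $B$. Inserting $a(\ell)=a_s+2\beta_0\ell a_s^2+(4\beta_0^2\ell^2+2\beta_1\ell)a_s^3+\ldots$ into Eq.~(\ref{eq:E}) gives $\mathcal E=\sum_na_s^n\mathcal E_n$, with
\begin{align}
\mathcal E_1&=2A^{(1)}\ell^2-2B^{(1)}\ell+c_1,\nonumber\\
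\mathcal E_2&=\tfrac43\beta_0A^{(1)}\ell^3+2\big(A^{(2)}-\beta_0B^{(1)}\big)\ell^2+2\big(\beta_0c_1-B^{(2)}\big)\ell+c_2,\nonumber\\
\mathcal E_3&=\tfrac43\beta_0^2A^{(1)}\ell^4+\tfrac43\big(2\beta_0A^{(2)}+\beta_1A^{(1)}-2\beta_0^2B^{(1)}\big)\ell^3\nonumber\\
&\quad+2\big(A^{(3)}-2\beta_0B^{(2)}-\beta_1B^{(1)}+2\beta_0^2c_1\big)\ell^2+2\big(\beta_1c_1+2\beta_0c_2-B^{(3)}\big)\ell .
\end{align}
These determine the coefficients of $E=\sum_na_s^nE_n$. In particular, the double logarithm in $E_1$ is $[4(C_1+C_2+C_3)-2C_4]\ell^2$, in agreement with Ref.~\cite{dfv}.

For the matrix part we introduce the linear map
\begin{equation}
\cL\mathbf X=\mathbf G^\dagger\mathbf X+\mathbf X\mathbf G=\{\mathbf K_1,\mathbf X\}+2\pi i\,[\mathbf X,\bt_{12}].
\end{equation}
Through third order, $\mathbf U^\dagger\mathbf R\mathbf U=e^{-\xi\cL}\mathbf R-a_s^3\ell(\mathbf\Delta+\mathbf\Delta^\dagger)$, where
\[
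\xi=4\ell a_s+(\gamma_1\ell+4\beta_0\ell^2)a_s^2+\big[\gamma_2\ell+(2\beta_0\gamma_1+4\beta_1)\ell^2+\tfrac{16}3\beta_0^2\ell^3\big]a_s^3 .
\]
We denote the coefficient of $a_s^n$ in $\mathbf U^\dagger\mathbf R\mathbf U$ by $\mathbf Y_n$. Up to an $N$-independent term, the N$^3$LO correction is then
\begin{equation}
\tilde\omega^{(3)}=\omega_0\,a_s^3\sum_{\substack{k+m+n=3\\ m\le2}}b_k\,\mathrm{Tr}[\mathbf H_m\mathbf Y_n].
\label{eq:n3lo}
\end{equation}
Here $b_0=1$, $b_1=E_1$, $b_2=E_2+E_1^2/2$, and $b_3=E_3+E_1E_2+E_1^3/6$. The matrices are $\mathbf Y_0=\mathbf 1$ and
\begin{align}
\mathbf Y_1&=\mathbf R_1-4\ell\,\cL\mathbf 1,\nonumber\\
\mathbf Y_2&=\mathbf R_2+\ell\big[2(\beta_0-2\cL)\mathbf R_1-\gamma_1\cL\mathbf 1\big]-4\ell^2(\beta_0-2\cL)\cL\mathbf 1,\nonumber\\
\mathbf Y_3&=\ell\big[4(\beta_0-\cL)\mathbf R_2+(2\beta_1-\gamma_1\cL)\mathbf R_1-\gamma_2\cL\mathbf 1-\mathbf\Delta-\mathbf\Delta^\dagger\big]\nonumber\\
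&\quad+\ell^2\big[4(\beta_0-\cL)(\beta_0-2\cL)\mathbf R_1+(4\gamma_1\cL-2\beta_0\gamma_1-4\beta_1)\cL\mathbf 1\big]
-\tfrac{16}3\ell^3(\beta_0-\cL)(\beta_0-2\cL)\cL\mathbf 1 .
\label{eq:Y}
\end{align}
The commutator in $\cL^2\mathbf 1$ contributes $-64\pi\rho\,\ell^2\tri$ to $\mathbf Y_2$. This agrees with Eq.~(\ref{eq:S2}) at $L=-2\ell$.

At large $N$, the moments of $e^{-\gamma_E\sigma}\lambda^{\sigma-1}/\Gamma(\sigma)$ are $\bar N^{-\sigma}$. The replacement
\begin{equation}
\ell^k\to(-\partial_\sigma)^k\,\frac{e^{-\gamma_E\sigma}\lambda^{\sigma-1}}{\Gamma(\sigma)}\bigg|_{\sigma=0}
\end{equation}
therefore turns Eq.~(\ref{eq:n3lo}) into the coefficients of all six distributions $[\ln^k\lambda/\lambda]_+$, $k=0,\ldots,5$. Those with $k\ge1$ follow in principle from NNLL evolution and known NNLO constants. The coefficient of $[1/\lambda]_+$ requires $\tau$, as we now show.

\subsection{Contributions of the individual subprocesses}

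In a real orthonormal color basis, $\mathbf H_0$ and the $\bt_{ij}$ are real and symmetric, whereas $\tri$ is imaginary and antisymmetric. Hence $\mathrm{Tr}[\mathbf H_0\tri]=0$, and $\tau$ is absent at NNLO.

The anticommutator in $\cL$ preserves each of these two classes of matrices, and the commutator interchanges them. The phases therefore survive in $\mathrm{Tr}[\mathbf H_0\mathbf Y_3]$ only through two commutators, or through one commutator acting on $\tri$. We have $[\mathbf K_2,\bt_{12}]=0$ and
\[
2\pi i[\mathbf K_1,\bt_{12}]=-4\pi\rho\,\tri,\qquad 2\pi i[\tri,\bt_{12}]=-2\pi\mathbf W,\qquad \mathbf W\equiv[\bt_{12},[\bt_{12},\bt_{13}]].
\]
Only the terms $-4\ell\,\cL\mathbf R_2$ and $-\tfrac{32}3\ell^3\cL^3\mathbf 1$ of Eq.~(\ref{eq:Y}) contribute in this way. They give
\begin{equation}
\frac{\delta\tilde\omega^{(3)}}{\omega_0}=\Big(\frac{\alpha_s}\pi\Big)^3\pi^2\cX\Big[2\tau(x)\,\ell-\frac83\rho\,\ell^3\Big],\qquad
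\cX=\mathrm{Tr}[\mathbf H_0\mathbf W].
\label{eq:phase}
\end{equation}
The first term is the entire dependence of the N$^3$LO logarithms on $\tau$. In momentum space it is $-2\pi^2\tau\cX(\alpha_s/\pi)^3[1/\lambda]_+$. Similar pairs of phases underlie super-leading logarithms in other observables \cite{fks}.

Table~\ref{tab:X} lists $\cX$ for all subprocesses, and the derivation is given in the Appendix.

\begin{table}[h]
\caption{\label{tab:X}The color factor $\cX$ for $1+2\to3+4$, with $h_t=(1+\xb^2)/x^2$, $h_u=(1+x^2)/\xb^2$, and $h_s=x^2+\xb^2$. Exchanging either the two initial or the two final partons sends $\cX(x)\to-\cX(\xb)$. Charge conjugation leaves $\cX$ unchanged.}
\begin{ruledtabular}
\begin{tabular}{ll}
subprocess & $\cX$\\ \hline
$qq'\to qq'$, $q\bar q'\to q\bar q'$ & $C_F/2$\\
$q\bar q\to q'\bar q'$ & $0$\\
$qq\to qq$ & $\frac12C_F\,(h_t-h_u)\big/\big[h_t+h_u-2/(N_cx\xb)\big]$\\
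$q\bar q\to q\bar q$ & $\frac12C_F\,(h_t+N_c\xb^2/x)\big/\big[h_t+h_s+2\xb^2/(N_cx)\big]$\\
$q\bar q\to gg$, $gg\to q\bar q$ & $-\frac18N_c^2\,(\xb-x)/(C_F-N_cx\xb)$\\
$qg\to qg$ & $\frac18N_c^2\,(4\xb+x)/(N_c\xb+C_Fx^2)$\\
$gg\to gg$ & $\frac12N_c\,(\xb-x)/(1-x\xb)$
\end{tabular}
\end{ruledtabular}
\end{table}

The new term is present in both $gg\to gg$ and $qg\to qg$, the channels that dominate hadron production at the LHC \cite{ssz}. It vanishes at $\hat\eta=0$, but for $gg\to gg$ it is even in $\hat\eta$ and does not cancel between the two hemispheres.

At $\hat\eta=1/2$, Eq.~(\ref{eq:tau}) gives $\tau\simeq7.92$. For $N_c=3$, the coefficient of $(\alpha_s/\pi)^3\ell$ in Eq.~(\ref{eq:phase}) is then about 135 for $gg\to gg$ and 104 for $qq'\to qq'$. For gluons and $\alpha_s=0.1$, this is about $0.4\%$ of the Born term per unit of $\ell$. These numbers describe one term and do not estimate the full N$^3$LO correction.

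\section{Scale dependence, matching, and $pPb$ collisions}

General factorization scales are restored with Eq.~(\ref{eq:coll}). One multiplies Eq.~(\ref{eq:main}) by
\begin{equation}
\exp\Big[2\sum_{i\le3}\int_Q^{\mu_i}\frac{d\mu}\mu\big(A_i\ln\bar N_i-P_i^\delta\big)\Big],\qquad \mu_1=\mu_2=\mu_f,\qquad\mu_3=\mu_{f'}.
\end{equation}
The renormalization scale $\mu_r$ enters when $a_s(Q)$ is expressed through $a_s(\mu_r)$. At leading power, the residual dependence on all three scales then lies beyond N$^3$LL accuracy.

Equation~(\ref{eq:main}) contains all leading-power terms through relative order $a_s^2$. It is matched to Ref.~\cite{nnlo} by adding its terms of order $a_s^3$ and higher to the NNLO result. The all-order Mellin inversion needs a prescription for the Landau pole, for which options are discussed in Ref.~\cite{hrsv}. Equation~(\ref{eq:n3lo}) needs none.

For proton-lead collisions, Ref.~\cite{ssz} assumes that all nuclear effects reside in modified PDFs and FFs that obey the ordinary evolution equations. Under that assumption, our partonic results apply to $pPb$ collisions without change.

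\section{Summary and Conclusions}

We have raised the accuracy of threshold resummation for single-inclusive hadron production from NNLL to N$^3$LL, for all subprocesses and with full rapidity and color dependence. The expansion of the result fixes every plus distribution at N$^3$LO, two orders beyond the calculation of Ref.~\cite{ssz} and one beyond the best fixed-order result.

The new ingredient is the tripole term of the two-loop soft matrix. It reduces to a single integral and is given by the trilogarithmic function in Eq.~(\ref{eq:tau}). Its poles cancel against independently known counterterms, and its contribution at N$^3$LO was worked out for each subprocess.

Our results do not amount to a full N$^3$LO calculation. The coefficient of $\delta(\lambda)$ at that order needs the three-loop soft constant, for which we know only of the result with three Wilson lines \cite{ls}. Terms suppressed by powers of $\lambda$ are not controlled, so the new corrections are most relevant at large $2p_T/\sqrt S$ and at forward rapidities. Their effect on LHC spectra and on the scale uncertainty remains to be evaluated numerically.

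\appendix*
\section{Color factors}

Let $c$ be a normalized eigenvector of $\bt_{13}$ with eigenvalue $\theta$. Then
\begin{equation}
\langle c|\mathbf W|c\rangle=2\langle c|\bt_{12}(\theta-\bt_{13})\bt_{12}|c\rangle .
\label{eq:app}
\end{equation}
For an eigenvector of $\bt_{14}$, the same formula holds with $\bt_{13}\to\bt_{14}$ and the opposite sign. For an eigenvector of $\bt_{12}$, the expectation value vanishes. We denote by $c_{\hat s}$, $c_{\hat t}$, and $c_{\hat u}$ the color vectors of the Born exchanges, and by $\cX_t$ and $\cX_u$ the normalized expectation values of $\mathbf W$ in the last two.

{\em Gluon exchange with a quark line.} The vector $\bt_{12}c_{\hat t}$ has only $t$-channel octet and singlet components. The singlet has squared norm $C_1C_2/(N_c^2-1)$, and on it $\theta-\bt_{13}=N_c/2$. This gives $\cX_t=C_F/2$ for four quarks and $\cX_t=N_c/2$ for $qg\to qg$.

{\em Four gluons.} Let $P_R$ be the $t$-channel projectors and $k_R=N_c-C_R/2$. Up to signs, $c_{\hat t}=N_cP_{8_A}$ and $\bt_{12}c_{\hat t}=\sum_Rk_R^2P_R$. Equation~(\ref{eq:app}) becomes
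\[
\cX_t=\frac2{N_c^2(N_c^2-1)}\sum_R\dim R\;k_R^4\Big(k_R-\frac{N_c}2\Big).
\]
The contributing representations are the singlet, with $k_R=N_c$, and those with $k_R=\mp1$ and dimension $N_c^2(N_c\mp1)(N_c\pm3)/4$. The sum equals $N_c^3(N_c^2-1)/4$, so $\cX_t=-\cX_u=N_c/2$.

{\em Quark exchange.} The vector $T^aT^b$ has squared norm $N_cC_F^2$ and eigenvalue $\theta=-N_c/2$. The operator $\bt_{12}$ maps it to a multiple of itself plus $\pm\delta^{ab}/4$. The vector $\delta^{ab}$ has squared norm $2N_c^2C_F$, and quark-gluon correlators average to zero in it. This gives $\cX_t=-\cX_u=-N_c^2/(8C_F)$ for $q\bar q\to gg$, and $\cX_u=N_c^2/(8C_F)$ for $qg\to qg$.

{\em Subprocesses with external gluons.} Choose the signs such that $c_{\hat s}+c_{\hat t}+c_{\hat u}=0$. Every Born helicity amplitude is then proportional to $\xb c_{\hat t}-xc_{\hat u}$ \cite{bcj}. With squared norms $n_s$, $n_t$, $n_u$, and $\langle c_{\hat s}|\mathbf W|c_{\hat s}\rangle=0$, one finds
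\begin{equation}
\cX=\frac{\xb n_t\cX_t+xn_u\cX_u}{\xb n_t+xn_u-x\xb n_s}.
\end{equation}
The norms are in the ratio $N_c:C_F$ for gluon and quark exchange. This yields the last three rows of Table~\ref{tab:X}.

{\em Identical quarks.} We normalize the color vectors to unity, with mutual overlap $-1/N_c$. The color space is two-dimensional, and $\mathbf W$ is purely off-diagonal in the eigenbasis of $\bt_{12}$.

For $qq\to qq$, the direct terms have weights $h_t$ and $h_u$, and each interference term has weight $1/(x\xb)$. The exchange operator maps $c_{\hat t}$ to $c_{\hat u}$ and anticommutes with $\mathbf W$. Hence $\cX_u=-C_F/2$, and the interference does not contribute to the numerator of $\cX$.

For $q\bar q\to q\bar q$, the weights are $h_t$, $h_s$, and $-\xb^2/x$. The component of $c_{\hat t}$ along $c_{\hat s}$ is $-1/N_c$, so $\cX_t=-(2/N_c)\langle c_{\hat s}|\mathbf W|c_{\hat t}\rangle$. Hence $\langle c_{\hat s}|\mathbf W|c_{\hat t}\rangle=-N_cC_F/4$, which completes the table.

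\end{document}
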